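\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ent}{\mathbb{H}}
\newcommand{\rank}{\mathsf{rank}_{\mathbb{R}}}

\begin{document}

\title{Covers by few graphs and the number of reconstructions of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  According to the graph reconstruction conjecture, a simple graph on
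  $n\geq 3$ vertices is determined by its deck of vertex-deleted
  subgraphs. Oliveira and Thatte proved that the number $d(n)$ of decks
  is the largest rank of a matrix of covering numbers, whose rows are
  indexed by sequences of graphs as in Kocay's lemma. To attain this
  rank they use whole decks as sequences, and a deck may have $n$
  distinct members and $2^n$ distinct subsequences.

  We prove that rank $d(n)$ is attained by sequences with at most
  $2\log_2 n+2$ distinct members and at most $4n^2$ distinct
  subsequences. We also prove that no deck has more than $n^2$
  reconstructions, and that in every class of simple graphs the
  sequences of length at most five give a rank within a factor $n^2$ of
  full rank. The proofs rest on an entropy inequality for the cards of
  an arbitrary family of graphs. The bounds on subsequences and on
  reconstructions remain polynomial for directed graphs, multigraphs and
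  hypergraphs with edges of bounded size.
\end{abstract}

\section{Introduction}

The \emph{cards} of a graph are its vertex-deleted subgraphs, taken up
to isomorphism, and its \emph{deck} is the multiset of its cards. The
reconstruction conjecture of Kelly \cite{kelly} and Ulam \cite{ulam}
states that two simple graphs on $n\geq 3$ vertices with the same deck
are isomorphic. It holds for $n\leq 13$ (McKay \cite{mckay}) and for
almost all graphs, where three cards are enough (Bollob\'as
\cite{bollobas}). It fails for directed graphs (Stockmeyer
\cite{stockmeyer}), and Ivanov \cite{ivanov} recently found
non-isomorphic simple graphs that share any prescribed fraction less
than one of their cards. Surveys can be found in \cite{bondy,dufresne}.

Two counting lemmas underlie much of the subject. Kelly's lemma shows
that the deck of $G$ determines the number $s(F,G)$ of copies in $G$ of
any graph $F$ with fewer vertices. Kocay's lemma \cite{kocay81} turns a
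sequence $\mcf$ of such graphs into a linear equation for the numbers of
spanning subgraphs of $G$. The coefficient of $s(H,G)$ in this equation
is the number $c(\mcf,H)$ of covers of $H$ by $\mcf$.

Oliveira and Thatte \cite{ot} determined how many of these equations
are independent. They showed that a matrix of covering numbers has rank
at most $d(n)$, the number of decks of $n$-vertex graphs, and that some
such matrix has rank exactly $d(n)$. The conjecture is therefore
equivalent to the existence of a matrix of full column rank. Their
optimal matrix uses all sequences of length at most $n$, and their proof
of its rank uses the entire deck of each graph as a sequence. This
leaves two questions. How complicated do the sequences have to be? And
how far from full can the rank be, in the worst class of graphs?

We give polynomial bounds for both. Call the number of non-isomorphic
terms of a sequence its \emph{width}, and the number of its
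sub-multisets its \emph{weight}. A deck of distinct cards has width $n$
and weight $2^n$. For simple graphs on $n\geq3$ vertices we prove the
following.
\begin{enumerate}
\item Rank $d(n)$ is attained by sequences of length at most $n$, weight
  at most $4n^2$ and width at most $2\log_2 n+2$ (Theorem
  \ref{t:main}). The same holds in every class of graphs, with $d(n)$
  replaced by the number of decks in the class.
\item Every deck has at most $n^2$ reconstructions. More generally, at
  most $(n!)^{2/(t-2)}$ graphs have $t\geq 3$ given cards in common
  (Theorem \ref{t:common}).
\item In every class, sequences of length at most five give a rank of at
  least $1/n^2$ times the number of graphs. If no member of the class
  has a repeated card, then length $2\log_2 n+5$ gives a rank of at
  least the number of decks (Theorem \ref{t:length}).
\end{enumerate}
The first two results have versions for directed graphs, multigraphs and
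hypergraphs with edges of bounded size. In particular, although directed
graphs are not reconstructible, they have only polynomially many
reconstructions.

A single card bounds the number of reconstructions by $2^{n-1}$, and we
are not aware of an earlier subexponential bound valid for all graphs.
For partial decks, Hemaspaandra, Hemaspaandra, Radziszowski and Tripathi
\cite{hhrt} constructed $t$ cards on $(2^{t-1}+1)k+t$ vertices that are
common to $2^k$ graphs. Example \ref{ex:sharp} does this with $O(tk)$
vertices. It shows that, for $t\leq (n-2)/5$, the logarithm of our bound
for $t$ common cards is within a factor $O(\log n)$ of the truth.

Our starting point is the comparison of a set of labelled graphs with
$n!$, an idea due to Lov\'asz \cite{lovasz} and M\"uller \cite{muller}
in edge reconstruction; see also \cite{acrk}. They use inclusion and
exclusion. We use instead an entropy inequality of Han and Shearer type
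\cite{han,cgfs}, which can handle the fact that an edge disappears from
more than one card. The passage to covering numbers uses the standard
monomials of Gr\"obner basis theory \cite{clo}. As in \cite{ot}, we do
not fix the total number of edges in a sequence. The version in which it
is fixed, studied by Kocay \cite{kocay82} and by Pouzet and Thi\'ery
\cite{pt}, behaves differently.

We do not settle the reconstruction conjecture, which would replace
$n^2$ by $1$ in the second result. Nor do we know whether sequences of
bounded or logarithmic \emph{length} always attain rank $d(n)$: our
sequences have few distinct terms, but a term may be repeated many
times. Remark \ref{r:open} describes the obstacle.

\section{Preliminaries}

As in \cite{ot}, a \emph{graph} may be a finite undirected graph,
directed graph or hypergraph, with loops and multiple edges allowed. The
graphs in any one statement are all of the same kind. A \emph{simple}
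graph is undirected and has neither loops nor multiple edges. A graph is
\emph{$r$-bounded} if each edge is incident with at most $r$ vertices,
so undirected and directed graphs are $2$-bounded. We always assume
$n>r\geq2$. We write $v(G)$ and $e(G)$ for the numbers of vertices and
edges of $G$, and logarithms are to base $2$. Isomorphic graphs are
identified unless they are called labelled.

\begin{defn}[Decks and subdecks]
  Let $m_C(G)$ be the number of vertices $v$ with $G-v\cong C$. The
  \emph{deck} of $G$ is the multiset with these multiplicities. A
  multiset $B$, with multiplicities $B(C)$ and total size $|B|$, is a
  \emph{subdeck} of $G$ if $B(C)\leq m_C(G)$ for all $C$. For a set $S$
  of graphs, $S[B]$ is the set of members of $S$ that have $B$ as a
  subdeck, and $S[C]$ is the set of members that have $C$ as a card.
\end{defn}

For a finite class $\mcc_n$ of $n$-vertex graphs, $\psi(\mcc_n)$ is the
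number of its members and $d(\mcc_n)$ is the number of their decks. For
the class of all simple graphs we write $\psi(n)$ and $d(n)$.

The deck of an $r$-bounded graph determines its number of edges, because
an edge incident with $j\leq r$ vertices lies in exactly $n-j>0$ cards.
The same double count gives Kelly's lemma \cite{kelly}: if
$v(F)<v(G)=n$, then
\begin{equation}\label{e:kelly}
  s(F,G)=\frac{1}{n-v(F)}\sum_C s(F,C)\,m_C(G).
\end{equation}

\begin{defn}[Covers]
  Let $\mcf=(F_1,\dots,F_\ell)$ be a sequence of graphs. The
  \emph{covering number} $c(\mcf,H)$ counts the tuples
  $(H_1,\dots,H_\ell)$ of subgraphs of $H$ with $H_i\cong F_i$ for all
  $i$ and $\bigcup_i H_i=H$. If $\mcf$ has $k$ non-isomorphic terms,
  occurring $a_1,\dots,a_k$ times, then its \emph{length} is
  $\ell=\sum a_i$, its \emph{width} is $k$ and its \emph{weight} is
  $\prod (a_i+1)$.
\end{defn}

The width is at most the logarithm of the weight, and adding a term at
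most doubles the weight. Sorting tuples of subgraphs by their union
gives the identity behind Kocay's lemma \cite{kocay81}:
\begin{equation}\label{e:kocay}
  \prod_{i=1}^\ell s(F_i,G)=\sum_X c(\mcf,X)\,s(X,G).
\end{equation}

\begin{defn}[The matrix]
  Let $\ff$ be a finite family of sequences of graphs with fewer than
  $n$ vertices. The matrix $M_{\ff,\mcc_n}$ has rows indexed by
  $\mcf\in\ff$, columns indexed by $H\in\mcc_n$, and entries
  $c(\mcf,H)$.
\end{defn}

Following \cite{ot}, a class $\mcc_n$ is \emph{recognisable} if it
contains every graph that has the deck of one of its members and has no
edge incident with all vertices. It \emph{satisfies Kocay's lemma} if,
for every sequence $\mcf$ as above, the sum
$\sum_{H\in\mcc_n}c(\mcf,H)s(H,G)$ depends only on the deck of
$G\in\mcc_n$. The class of all simple graphs has both properties.

\begin{thm}[Oliveira and Thatte {\cite[Theorems 3.2 and 3.4]{ot}}]
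  \label{t:ot}
  Let $\mcc_n$ be a finite recognisable class that satisfies Kocay's
  lemma. Then $\rank(M_{\ff,\mcc_n})\leq d(\mcc_n)$ for every family
  $\ff$, and equality holds for some family of sequences of length at
  most $n$.
\end{thm}

We use only the upper bound in this theorem, and only to conclude that
our matrices are optimal.

We write $\ent$ for Shannon entropy. We need the chain rule, the fact
that conditioning does not increase entropy, and the fact that the
uniform distribution on $N$ points has entropy $\log N$; see, for
example, \cite{samotij}. We also need the inequality
\begin{equation}\label{e:fact}
  2^{n-1}\,n!\leq n^n,
\end{equation}
which holds because $n^n/n!=\prod_{j=1}^{n-1}(1+1/j)^j$ and each factor
is at least $2$.

\section{On the sequences needed for optimal rank}

\subsection{Few graphs share many cards}

The following lemma says that the cards of a small family of graphs
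cannot all be shared by many of its members.

\begin{lem}\label{l:entropy}
  Let $S$ be a finite non-empty set of $r$-bounded graphs on $n$
  vertices. Then some $G\in S$ satisfies
  \[
  \prod_{v\in V(G)}\bigl|S[G-v]\bigr|\leq \bigl(n!\,|S|\bigr)^r.
  \]
  In particular, some card $C$ satisfies
  $1\leq |S[C]|\leq (n!\,|S|)^{r/n}$.
\end{lem}

\begin{proof}
  List the possible edges on the vertex set $[n]=\{1,\dots,n\}$ as
  $f_1,\dots,f_N$. These are the non-empty sets of at most $r$ vertices
  or, for directed graphs, the ordered pairs. We identify a labelled
  graph on $[n]$ with its vector of edge multiplicities. Let $\mcx$ be
  the set of labelled graphs on $[n]$ that are isomorphic to members of
  $S$, so that $|\mcx|\leq n!\,|S|$. Choose $X=(X_1,\dots,X_N)$
  uniformly from $\mcx$.

  For $v\in[n]$, let $I_v$ be the set of indices $i$ such that $f_i$ is
  incident with $v$. The labelled graph $X-v$ is the vector
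  $(X_i)_{i\notin I_v}$. Hence
  \[
  \ent(X\mid X-v)
  =\sum_{i\in I_v}\ent\bigl(X_i\mid X-v,\ (X_j)_{j\in I_v,\,j<i}\bigr)
  \leq\sum_{i\in I_v}\ent(X_i\mid X_1,\dots,X_{i-1}).
  \]
  Each index belongs to at most $r$ of the sets $I_v$. Summing over $v$,
  we obtain
  \begin{equation}\label{e:upper}
    \sum_{v=1}^n\ent(X\mid X-v)\leq r\,\ent(X)\leq r\log(n!\,|S|).
  \end{equation}

  Now fix $v$ and a value $Y$ of $X-v$. Given $X-v=Y$, the graph $X$ is
  uniform on $\{Z\in\mcx: Z-v=Y\}$. This set has at least $|S[Y]|$
  elements. Indeed, if $G\in S$ and $G-u\cong Y$, then extending the
  isomorphism by $u\mapsto v$ labels $G$ as such a $Z$, and
  non-isomorphic graphs $G$ give different $Z$. Therefore
  \[
  \ent(X\mid X-v)\geq \mathbb{E}\log\bigl|S[X-v]\bigr|.
  \]
  By (\ref{e:upper}), the expectation of $\sum_v\log|S[X-v]|$ is at most
  $r\log(n!\,|S|)$. Some value of $X$ does not exceed the expectation,
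  which proves the first assertion. For the second, take the smallest
  factor in the product.
\end{proof}

\begin{thm}\label{t:common}
  Let $t>r$. At most $(n!)^{r/(t-r)}$ non-isomorphic $r$-bounded graphs
  on $n$ vertices have a given subdeck of size $t$. In particular, every
  deck belongs to at most $(n!)^{r/(n-r)}$ such graphs.
\end{thm}

\begin{proof}
  Let $S$ be any finite non-empty set of graphs with the given subdeck.
  Every $G\in S$ has at least $t$ vertices $v$ with $S[G-v]=S$, and
  $|S[G-v]|\geq1$ for its other vertices. Lemma \ref{l:entropy} gives
  $|S|^t\leq (n!\,|S|)^r$.
\end{proof}

For fixed $r$, the last bound is $(1+o(1))(n/\mathrm{e})^r$ by
Stirling's formula. For $r=2$ and $n\geq5$ it is less than $n^2$, since
$n!<n^{n-2}$. The next corollary covers simple graphs for all $n\geq3$,
and shows that a polynomial bound can be reached with very few cards if
we are allowed to choose them.

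\begin{cor}\label{c:narrow}
  Let $S$ be a finite non-empty set of graphs on $n$ vertices.
  \begin{enumerate}
  \item[(i)] If the graphs are simple, there is a set $B$ of one or two
    cards with $1\leq|S[B]|\leq n^2$.
  \item[(ii)] If they are $r$-bounded and $n^{r(r+1)}\leq2^{n-1}$, there
    is a multiset $B$ of at most $r+3$ cards with $1\leq|S[B]|\leq n^r$.
  \end{enumerate}
\end{cor}

\begin{proof}
  \emph{(i)} Let $C_1$ be any card of a member of $S$, and put
  $S_1=S[C_1]$. A vertex can be added to $C_1$ in $2^{n-1}$ ways, so
  $|S_1|\leq 2^{n-1}$. By Lemma \ref{l:entropy} and (\ref{e:fact}),
  there is a card $C_2$ with
  $1\leq|S_1[C_2]|\leq(2^{n-1}n!)^{2/n}\leq n^2$. Take $B=\{C_1,C_2\}$,
  which has one element if $C_1\cong C_2$.

  \emph{(ii)} Let $B_0$ be a subdeck of size $r+1$ of a member of $S$,
  and put $S_0=S[B_0]$. Theorem \ref{t:common} gives $|S_0|\leq(n!)^r$.
  By Lemma \ref{l:entropy}, there is a card $C_1$ for which
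  $S_1=S_0[C_1]$ satisfies
  \[
  1\leq|S_1|\leq(n!)^{r(r+1)/n}\leq n^{r(r+1)}\leq2^{n-1}.
  \]
  A second application gives a card $C_2$ with
  $1\leq|S_1[C_2]|\leq(2^{n-1}n!)^{r/n}\leq n^r$. Form $B$ from $B_0$ by
  adjoining each of $C_1,C_2$ that is not already present. Then
  $S[B]=S_1[C_2]$.
\end{proof}

\begin{remark}
  The argument also applies to smaller cards. Suppose that $rk<n$ and
  that all members of $S$ have the same multiset of induced subgraphs on
  $n-k$ vertices. Then $\ent(X\mid X-U)\geq\log|S|$ for every $k$-set
  $U$ of vertices. A possible edge meets at most a fraction $rk/n$ of
  these sets, so the proof of (\ref{e:upper}) bounds the average of
  $\ent(X\mid X-U)$ by $(rk/n)\log(n!\,|S|)$. Hence
  $|S|\leq(n!)^{rk/(n-rk)}$.
\end{remark}

The first example below uses a parity construction in the manner of Cai,
F\"urer and Immerman \cite{cfi}.

\begin{example}\label{ex:sharp}
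  Let $t\geq3$ and $k\geq1$. We construct $2^k$ simple graphs on
  $n=4tk+t+k+1$ vertices with $t$ cards in common. For a matrix
  $y=(y_{ij})$ over $\zz_2$, indexed by $i\in[k]$ and $j\in\zz_t$, let
  $G_y$ have vertices $z_0,\dots,z_k$, vertices $v_j$, and vertices
  $(i,j,a,b)$ with $a,b\in\zz_2$. Its edges are those of the path
  $z_0z_1\cdots z_k$, together with the edges that join $(i,j,a,b)$
  \begin{itemize}
  \item to $z_i$;
  \item to $(i,j+1,b,c)$ for both $c\in\zz_2$;
  \item to $v_j$, if $a+b=y_{ij}$.
  \end{itemize}
  Fix $i$ and $j$. Adding $1$ to the last coordinate of each
  $(i,j,a,b)$ and to the third coordinate of each $(i,j+1,b,c)$ maps
  $G_y$ to the graph in which $y_{ij}$ and $y_{i,j+1}$ have both been
  changed. So, up to an isomorphism that fixes every $v_j$, the graph
  $G_y$ depends only on the row sums $\sigma_i=\sum_j y_{ij}$. Since
  $G_y-v_j$ does not depend on column $j$ of $y$, we have
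  $G_y-v_j\cong G_0-v_j$ for all $y$ and $j$.

  On the other hand, $z_0$ is the only vertex of degree $1$, the
  vertices $z_1,\dots,z_k$ have degree greater than $6$, and their
  neighbours off the path have degree $5$ or $6$. An isomorphism
  $G_y\to G_{y'}$ therefore fixes every $z_i$. The neighbours of $z_i$
  of degree $6$ induce one cycle if $\sigma_i=1$ and two cycles if
  $\sigma_i=0$. Thus the $2^k$ choices of row sums give non-isomorphic
  graphs.

  After adding isolated vertices, we see that the largest number
  $q(n,t)$ of simple $n$-vertex graphs with $t$ common cards satisfies
  \[
  \left\lfloor\frac{n-t-1}{4t+1}\right\rfloor\leq\log q(n,t)
  \leq\frac{2n\log n}{t-2}.
  \]
\end{example}

\begin{example}
  A polynomial bound needs a restriction on the size of the edges. For
  $n\geq4$ and $A\subseteq\zz_n$, add to the cycle on $\zz_n$ the
  hyperedges $\zz_n\setminus\{v\}$ with $v\in A$. The card at $v$ is a
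  path, with one further edge containing all its vertices if $v\in A$.
  So the deck depends only on $|A|$. Two sets $A$ give isomorphic
  hypergraphs only if a symmetry of the cycle maps one to the other.
  Hence some deck has at least $\binom{n}{\lfloor n/2\rfloor}/(2n)$
  reconstructions.
\end{example}

\subsection{Optimal rank from sequences with few distinct graphs}

Fix a finite non-empty class $\mcc_n$ of $r$-bounded graphs. Let $\mcd$
be the set of spanning subgraphs of its members, and let $\mce$ be the
set of cards of members of $\mcd$. Both sets are finite and closed under
taking spanning subgraphs. Let $E\in\mce$ be the edgeless graph on $n-1$
vertices.

If $v(H)=v(G)$, then $s(H,G)=1$ when $H\cong G$, and otherwise
$s(H,G)=0$ unless $e(H)<e(G)$. So when graphs are ordered by their
numbers of edges, the matrices $(s(H,G))_{H,G\in\mcd}$ and
$(s(F,C))_{F,C\in\mce}$ are unitriangular.

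For $F\in\mce$ we regard $m_F$ and $s_F=s(F,\cdot)$ as real functions on
$\mcd$. By (\ref{e:kelly}), the two families of functions are related by
an invertible linear substitution. A function on $\mcd$ has \emph{degree
  at most $\ell$} if it is a polynomial of degree at most $\ell$ in the
$m_F$, or equivalently in the $s_F$. For a sequence
$\mcf=(F_1,\dots,F_\ell)$ with terms in $\mce$, put
$s_\mcf=\prod_i s_{F_i}$. Finally, write
$\langle\mu,f\rangle=\sum_{G\in\mcd}\mu(G)f(G)$, and say that $\mu$
\emph{annihilates} $f$ if this is zero.

The first lemma translates a dependence among the columns of a matrix of
covering numbers into a statement about polynomials.

\begin{lem}\label{l:transfer}
  Let $\ff$ be a finite family of sequences with terms in $\mce$ that
  contains $(F,E)$ for every $F\in\mce$. Let $x\neq0$ satisfy
  $M_{\ff,\mcc_n}x=0$, extend $x$ by zero to $\mcd$, and let $e$ be the
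  largest number of edges of a graph in its support. Then there is a
  function $\mu:\mcd\to\rr$ such that
  \begin{enumerate}
  \item[(i)] $\mu(G)=x(G)$ whenever $e(G)\geq e$;
  \item[(ii)] $\mu$ annihilates every function of degree at most $1$,
    and every $s_\mcf$ with $\mcf\in\ff$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By unitriangularity there is a unique $\mu$ with
  $x(H)=\sum_{G\in\mcd}s(H,G)\mu(G)$ for all $H\in\mcd$, and downward
  induction on the number of edges gives (i). For $\mcf\in\ff$ define
  \[
  \Phi_\mcf(G)=\sum_{H\in\mcd}c(\mcf,H)\,s(H,G).
  \]
  Then $\langle\mu,\Phi_\mcf\rangle=\sum_H c(\mcf,H)x(H)=0$. The number
  $\Phi_\mcf(G)$ counts the tuples of subgraphs of $G$, isomorphic to
  the terms of $\mcf$, that together contain every vertex. A copy of $F$
  misses one vertex, and $n-1$ of the $n$ copies of $E$ contain that
  vertex. So $\Phi_{(F,E)}=(n-1)s_F$. As $s_E$ is the constant $n$, it
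  follows that $\mu$ annihilates all functions of degree at most $1$.
  Finally, (\ref{e:kocay}) gives
  \[
  s_\mcf=\Phi_\mcf+\sum_{X\in\mce}c(\mcf,X)\,s_X,
  \]
  and $\mu$ annihilates every term on the right.
\end{proof}

The second lemma shows that a function with small support is detected by
a monomial with few divisors.

\begin{lem}\label{l:monomial}
  Let $\nu:\mcd\to\rr$ be non-zero. Suppose that the graphs in its
  support $T$ have pairwise distinct decks and a common subdeck $B$,
  which may be empty. Take as variables either all the $s_F$ or all the
  $m_F$. Then there is a monomial $u$ of degree at most $n-|B|$ such
  that $\langle\nu,u\rangle\neq0$ and the monomials dividing $u$ are
  linearly independent as functions on $T$. In particular, the exponents
  $a_1,\dots,a_k$ of $u$ satisfy $\prod(a_i+1)\leq|T|$.
\end{lem}

\begin{proof}
  Fix $G_0\in T$. The polynomial
  \[
  P=\prod_{C\in\mce}\binom{m_C-B(C)}{m_C(G_0)-B(C)}
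  \]
  has degree $n-|B|$ and takes the value $1$ at $G_0$. Any other
  $G\in T$ has a different deck of the same size, so
  $B(C)\leq m_C(G)<m_C(G_0)$ for some $C$, and $P(G)=0$. Thus
  $\langle\nu,P\rangle\neq0$, and some monomial of degree at most
  $n-|B|$ is not annihilated by $\nu$.

  Order the monomials first by degree and then lexicographically. This
  order is compatible with multiplication. Let $u$ be the least monomial
  not annihilated by $\nu$. Suppose that a non-trivial combination
  $\sum_{w\mid u}\lambda_w w$ vanishes on $T$, and let $w_0$ be the
  largest monomial with a non-zero coefficient. Multiplying by the
  monomial $u/w_0$ gives a polynomial that vanishes on $T$ and equals
  $\lambda_{w_0}u$ plus a combination of monomials smaller than $u$.
  Pairing it with $\nu$ gives $\lambda_{w_0}\langle\nu,u\rangle=0$, a
  contradiction. The last assertion holds because $u$ has
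  $\prod(a_i+1)$ divisors.
\end{proof}

We can now prove the main theorem. It does not require the class to be
recognisable or to satisfy Kocay's lemma. When the class has these two
properties, Theorem \ref{t:ot} shows that the rank obtained is the
largest possible.

\begin{thm}\label{t:main}
  Let $\mcc_n$ be a class of simple graphs on $n\geq3$ vertices. There
  is a family $\ff$ of $d(\mcc_n)$ sequences of $(n-1)$-vertex graphs
  such that
  \[
  \rank(M_{\ff,\mcc_n})=d(\mcc_n),
  \]
  and each sequence has length at most $n$, weight at most $4n^2$ and
  width at most $2\log n+2$.

  If $\mcc_n$ is any finite class of $r$-bounded graphs and
  $n^{r(r+1)}\leq2^{n-1}$, the same holds with weight at most
  $2^{r+3}n^r$ and width at most $r\log n+r+3$.
\end{thm}

\begin{proof}
  Put $(b,Q)=(2,n^2)$ in the first case and $(b,Q)=(r+3,n^r)$ in the
  second. Let $\ff_0$ be the family of all sequences with terms in
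  $\mce$, length between $2$ and $n$, and weight at most $2^bQ$. It
  contains every $(F,E)$. Choose a set $R\subseteq\mcc_n$ with exactly
  one graph for each deck. We show that the columns of
  $M_{\ff_0,\mcc_n}$ indexed by $R$ are linearly independent. The
  theorem then follows by choosing $d(\mcc_n)$ independent rows, since
  the bound on the weight implies the bound on the width.

  Suppose instead that $M_{\ff_0,\mcc_n}x=0$ for some non-zero $x$
  supported on $R$. Let $e$ and $\mu$ be as in Lemma \ref{l:transfer}.
  For each deck, move the total mass that $\mu$ gives to graphs with
  that deck onto one of those graphs, and call the resulting function
  $\nu$. Polynomials in the $m_C$ depend only on the deck, so $\nu$ also
  satisfies part (ii) of Lemma \ref{l:transfer}.

  The function $\nu$ is non-zero. To see this, take a graph $G$ with $e$
  edges and $x(G)\neq0$. All graphs with the deck of $G$ have $e$ edges,
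  and $G$ is the only one of them in $R$. By part (i) of the lemma,
  their total mass is $x(G)$.

  Let $S$ be the support of $\nu$. Corollary \ref{c:narrow} gives a
  multiset $B$ with $|B|\leq b$ and $1\leq|S[B]|\leq Q$. The function
  \[
  L=\prod_{C\in\mce}\binom{m_C}{B(C)}
  \]
  has degree at most $|B|$, and is non-zero exactly on the graphs with
  subdeck $B$. So the pointwise product $\nu L$ has support $S[B]$. By
  Lemma \ref{l:monomial}, there is a monomial $u$ in the $s_F$, of
  degree at most $n-|B|$ and with at most $Q$ divisors, such that
  $\langle\nu,Lu\rangle\neq0$. Expanding $L$ in the $s_F$, we find a
  monomial $w$ of degree at most $|B|$ with $\langle\nu,wu\rangle\neq0$.

  Write $wu=s_\mcf$. The sequence $\mcf$ has length at most $n$ and
  weight at most $2^{|B|}Q\leq2^bQ$. Its length is at least $2$, because
  $\nu$ annihilates the functions of degree at most $1$. Hence
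  $\mcf\in\ff_0$, and so $\nu$ annihilates $s_\mcf$. This is a
  contradiction.
\end{proof}

For directed graphs and multigraphs, the second part applies when
$n\geq31$ and gives weight at most $32n^2$. For the class of all simple
graphs, Theorems \ref{t:ot} and \ref{t:main} have the following
consequence.

\begin{cor}
  Let $n\geq3$. For simple graphs on $n$ vertices, every row of covering
  numbers is a linear combination of rows whose sequences have length at
  most $n$ and weight at most $4n^2$. The reconstruction conjecture
  holds for $n$-vertex graphs if and only if some $\psi(n)$ such
  sequences give a non-singular matrix.
\end{cor}

\subsection{Short sequences}

We now bound the length of the sequences. In the next two results
$\mcc_n$ is a class of simple graphs on $n\geq3$ vertices, and $\mcd$
and $\mce$ are as before.

\begin{lem}\label{l:five}
  Let $S\subseteq\mcd$ be a non-empty set of graphs, each with $e$
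  edges. There is a function $L$ of degree at most $5$ that vanishes on
  every graph with fewer than $e$ edges, and is non-zero on at least one
  and at most $n^2$ members of $S$.
\end{lem}

\begin{proof}
  Take $B$ from Corollary \ref{c:narrow}(i), choose $C_1\in B$, and put
  $h=e-e(C_1)$. Then $0\leq h\leq n-1$. Define
  \[
  L(G)=\binom{e(G)-e(C_1)}{h}\prod_{C\in B}m_C(G).
  \]
  On $S$, this is non-zero exactly on $S[B]$. If $L(G)\neq0$, then $C_1$
  is a card of $G$, so $e(G)-e(C_1)$ is non-negative. It must then be at
  least $h$, which means that $e(G)\geq e$.

  It remains to bound the degree. If $2j\leq n-1$, a union of $j$ edges
  has fewer than $n$ vertices. By (\ref{e:kocay}) and (\ref{e:kelly}),
  the function $e(G)^j=s(K_2,G)^j$ then has degree at most $1$. As
  $n-1\leq3\lfloor(n-1)/2\rfloor$, every polynomial in $e(G)$ of degree
  at most $n-1$ is a function of degree at most $3$. So $L$ has degree
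  at most $3+|B|\leq5$.
\end{proof}

\begin{thm}\label{t:length}
  Let $\ff_\ell$ be the family of all sequences with terms in $\mce$ and
  length between $2$ and $\ell$.
  \begin{enumerate}
  \item[(i)] We have $\rank(M_{\ff_5,\mcc_n})\geq\psi(\mcc_n)/n^2$.
  \item[(ii)] Suppose that no card occurs more than $t$ times in the
    deck of any member of $\mcc_n$, and put
    $\ell=5+\lfloor 2t\log n/\log(t+1)\rfloor$. Then
    $\rank(M_{\ff_\ell,\mcc_n})\geq d(\mcc_n)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  For the family $\ff_\ell$, the function $\mu$ of Lemma
  \ref{l:transfer} annihilates every function of degree at most $\ell$.

  \emph{(i)} We remove the graphs of $\mcc_n$ in rounds. In round $i$,
  let $S_i$ consist of those remaining graphs that have the most edges,
  and let $L_i$ be given by Lemma \ref{l:five} for $S_i$. Remove the
  members of $S_i$ on which $L_i$ is non-zero, and call one of them
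  $G_i$. There are at least $\psi(\mcc_n)/n^2$ rounds. Moreover,
  $e(G_j)\leq e(G_i)$ and $L_i(G_j)=0$ whenever $j>i$.

  Suppose that $M_{\ff_5,\mcc_n}x=0$ for a non-zero $x$ supported on
  $\{G_1,G_2,\dots\}$, and let $i$ be least with $x(G_i)\neq0$. The
  corresponding function $\mu$ agrees with $x$ on graphs with at least
  $e(G_i)$ edges, and $L_i$ vanishes on all other graphs. Thus
  $\langle\mu,L_i\rangle=x(G_i)L_i(G_i)\neq0$, a contradiction. So the
  columns of $G_1,G_2,\dots$ are independent.

  \emph{(ii)} Suppose that $M_{\ff_\ell,\mcc_n}x=0$ for a non-zero $x$
  whose support consists of graphs with distinct decks. Let $e$ and
  $\mu$ be as in Lemma \ref{l:transfer}, let $S$ be the set of graphs
  with $e$ edges in the support of $x$, and let $L$ be given by Lemma
  \ref{l:five}. Then $\mu L=xL$, and its support $T$ is a subset of $S$
  with $1\leq|T|\leq n^2$.

  Apply Lemma \ref{l:monomial} to $\mu L$, with the variables $m_C$ and
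  with $B$ empty. It gives a monomial $u=\prod m_{C_i}^{a_i}$ with
  $\langle\mu,Lu\rangle\neq0$ and $\prod(a_i+1)\leq n^2$. The functions
  $1,m_{C_i},\dots,m_{C_i}^{a_i}$ are independent on $T$, where
  $m_{C_i}$ takes at most $t+1$ values. Hence $a_i\leq t$, and concavity
  of the logarithm gives
  \[
  \sum_i a_i\leq\frac{t}{\log(t+1)}\sum_i\log(a_i+1)
  \leq\frac{2t\log n}{\log(t+1)}.
  \]
  So $Lu$ has degree at most $\ell$, a contradiction. It follows that
  any columns with distinct decks are independent.
\end{proof}

\begin{example}
  Without a restriction on the size of the edges, the length $n$ in
  Theorem \ref{t:ot} cannot be reduced. Consider the hypergraphs on $n$
  vertices whose edges are distinct sets of $n-1$ vertices. There are
  $n+1$ of them up to isomorphism, and their decks are distinct. A
  subgraph on fewer than $n$ vertices contains at most one edge. So the
  column of the hypergraph with $n$ edges is zero unless some sequence
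  has length at least $n$. For simple graphs, the column of $K_n$ shows
  in the same way that length at least $3$ is needed.
\end{example}

\begin{remark}\label{r:open}
  We do not know whether length $3$, or even length $o(n)$, always
  suffices for simple graphs. Suppose that $p$ distinct decks lie on a
  line, when regarded as vectors $(m_C(G))_C$. By (\ref{e:kelly}) and
  (\ref{e:kocay}), a sequence of length at most $\ell$ gives a function
  $\Phi_\mcf$ of degree at most $\ell$. On these $p$ decks, such
  functions span a space of dimension at most $\ell+1$. Rank $d(n)$
  requires the $\Phi_\mcf$ to span all functions of the deck, and
  therefore requires $\ell\geq p-1$. Any sublinear bound on the length
  must thus rule out collinear families of linear size. Our bounds are
  quadratic in $n$, owing to the term $n!$ in Lemma \ref{l:entropy}, and
  do not rule them out.
\end{remark}

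\end{document}
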